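\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{thma}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title{Automorphisms of a Product of del Pezzo Surfaces \\ via the Diagonal of $\P^1\times\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In this paper, we give an elementary proof of the theorem of Bini and Favale on the automorphism group of a product of two del Pezzo surfaces. We deduce it from the fact that every curve in $\P^1\times\P^1$ meets the diagonal. The proof uses no Mori theory, toric geometry, cohomology or Picard groups, and it applies to all smooth projective rational surfaces at once.
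\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BF} Bini and Favale construct Calabi-Yau threefolds with small Hodge numbers. They start from an anticanonical divisor in a product $S_1\times S_2$ of del Pezzo surfaces and divide it by a finite subgroup of $\Aut(S_1\times S_2)$. To decide which subgroups can occur, they first determine the whole group. Their proof is split according to the Picard numbers of the factors. It studies extremal contractions of the fourfold when one of these numbers is large, and it applies the Demazure-Cox description of the automorphisms of a toric variety when both are small.
\vspace{4mm}

\noindent Other approaches are now available. Liendo and Lucchini Arteche \cite{LL} treat all products of complete toric varieties. Bansal, Sarkar and Vats \cite[Theorem 5.2]{BSV} treat products of indecomposable smooth projective varieties which are not torsion bundles over tori in the sense of Horst \cite{Horst}; this covers the case of del Pezzo surfaces. The simplest earlier argument we know, and the closest to ours, is that of Belmans, Oberdieck and Rennemo \cite[Section 3, Step 4]{BOR}, who follow Oguiso \cite{Oguiso}. It is written for a power of one surface, but it adapts to distinct factors. It has two stages. First, one shows that $\Pic(\prod X_i)=\bigoplus\Pic(X_i)$, by identifying line bundles with integral $(1,1)$-classes and applying the K\"unneth formula. Second, one recovers each projection from a complete linear system and decomposes the sections, and hence the associated morphism, along the factors.
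\vspace{4mm}

\noindent In this paper we replace both stages with a single remark. Suppose that a morphism $\pi$ from $S_1\times S_2$ to a projective variety is constant along a rational curve $t\mapsto(\alpha(t),\beta(t))$. Then the map
$$(s,t)\longmapsto \pi(\alpha(s),\beta(t))$$
is constant on the diagonal of $\P^1\times\P^1$. Since every curve meets the diagonal, it is constant everywhere. Thus a fibre of $\pi$ which is a rational variety is stable under exchanging coordinates between its points, so it is a product. In particular, this holds for the image of $S_1\times\{y\}$ under an automorphism. The geometric content of the proof is thereby reduced to the fact that a binary form of positive degree has a zero.
\vspace{4mm}

\noindent The general plan is borrowed from graph theory. There, one finds the automorphisms of a Cartesian product by showing that the image of a layer is a box, which follows from convexity: see \cite[Chapter 6]{HIK}. The operation of exchanging coordinates is the decomposition function of universal algebra \cite{CJT}. Our contribution is to let the diagonal of $\P^1\times\P^1$ play the role of convexity.
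\vspace{4mm}

\noindent Section \ref{prel} recalls two standard facts on rational varieties, and Section \ref{other} comments on the hypotheses. In Section \ref{main} we prove the result of \cite{BF}, which reads as follows. We write $Q$ for $\P^1\times\P^1$ and $\mathfrak{S}_4$ for the symmetric group on four letters.

\begin{thma}
For del Pezzo surfaces $S_1$ and $S_2$, the group $\Aut(S_1\times S_2)$ is
\begin{itemize}
\item $\Aut(S_1)\times\Aut(S_2)$, when $S_1$ and $S_2$ are not isomorphic;
\item $\Aut(S)^{2}\rtimes\Z_2$, when $S_1=S_2=S$ is not isomorphic to $Q$;
\item $\Aut(\P^1)^{4}\rtimes\mathfrak{S}_4$, when $S_1=S_2=Q$.
\end{itemize}
Here $\Z_2$ and $\mathfrak{S}_4$ act by permuting the factors.
\end{thma}

\section{Preliminaries}\label{prel}

All varieties are complex, projective, reduced and irreducible. A del Pezzo surface is a smooth surface with ample anticanonical divisor. Classically, such a surface is $Q$ or a blow-up of $\P^2$ in at most eight points \cite[Section 8.1]{Dolgachev}. We only use that it is smooth and rational.

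\begin{deff}
A variety of positive dimension is \emph{indecomposable} if it is not isomorphic to a product of two varieties of positive dimension.
\end{deff}

\begin{lem}\label{LEM:Lines}
A rational variety $F$ has a dense open subset $U$ such that any two points of $U$ lie in the image of a morphism $\P^1\to F$.
\end{lem}

\begin{proof}
Take $U$ isomorphic to an open subset of a projective space and join the two points by a line. The resulting rational map $\P^1\dashrightarrow F$ is a morphism because $F$ is projective.
\end{proof}

\begin{lem}\label{LEM:Quadric}
A smooth rational surface $S$ is indecomposable unless $S\simeq Q$.
\end{lem}

\begin{proof}
Suppose that $S$ is a product of two curves, which are necessarily smooth. Join two points of $U$ that differ in both coordinates by a morphism $\P^1\to S$. Then $\P^1$ maps onto both curves, so both are isomorphic to $\P^1$ by L\"uroth's Theorem.
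\end{proof}

\section{On the Automorphisms of a Product of Rational Varieties}\label{main}

Let $X=X_1\times\dots\times X_n$ be a product of rational varieties, with projections $p_k:X\to X_k$. Set $W_i=\prod_{k\neq i}X_k$ and let $q_i:X\to W_i$ forget the $i$-th coordinate. We call the fibres of $q_i$ the \emph{$i$-slices}; each of them is a copy of $X_i$. Fix $\phi\in\Aut(X)$ and denote its components by $\phi_k=p_k\circ\phi$.

\begin{lem}\label{LEM:Diag}
Let $F$ be a rational variety. If a morphism $h:F\times F\to\P^N$ sends the diagonal to a point $b$, then $h$ is constant.
\end{lem}

\begin{proof}
Assume first that $F=\P^1$. If $h$ takes a value $b'\neq b$, choose a hyperplane $H$ through $b'$ and not through $b$. Then $h^{-1}(H)$ is non-empty and locally given by one equation, so it contains a curve. This curve is the zero set of a non-constant bihomogeneous polynomial $G(s,t)$. The binary form $G(t,t)$ vanishes at some $t\in\P^1$. Hence $b=h(t,t)\in H$, a contradiction.

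In general, the first case applies to $h\circ(\gamma\times\gamma)$ for every morphism $\gamma:\P^1\to F$. By Lemma \ref{LEM:Lines}, $h$ is equal to $b$ on the dense subset $U\times U$, hence everywhere.
\end{proof}

\begin{lem}\label{LEM:Box}
If $F$ is the image of an $i$-slice under $\phi$, then $F=p_1(F)\times\dots\times p_n(F)$.
\end{lem}

\begin{proof}
The variety $F\simeq X_i$ is rational, and it is a fibre of $\pi=q_i\circ\phi^{-1}$. For each $k$, the morphism
$$F\times F\longrightarrow W_i,\qquad (x,y)\longmapsto\pi(x_1,\dots,x_{k-1},y_k,x_{k+1},\dots,x_n)$$
sends the diagonal to the point $\pi(F)$. By Lemma \ref{LEM:Diag} it is constant. This says that a point of $F$ stays in $F$ when its $k$-th coordinate is replaced by any element of $p_k(F)$. Replacing the coordinates one at a time, we reach every point of $\prod p_k(F)$. The opposite inclusion is clear, so the two subvarieties of $X$ coincide.
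\end{proof}

\begin{lem}\label{LEM:Perm}
If every $X_i$ is indecomposable, there are a permutation $\sigma$ and isomorphisms $g_i:X_i\to X_{\sigma(i)}$ such that $\phi_{\sigma(i)}(x)=g_i(x_i)$ for all $i$ and all $x\in X$.
\end{lem}

\begin{proof}
Fix $i$ and write $X=X_i\times W_i$. Since $X_i$ is indecomposable, at most one factor in Lemma \ref{LEM:Box} is not a point. In other words, on each $i$-slice at most one component of $\phi$ is non-constant. Hence $W_i$ is covered by the $n$ closed sets
$$Z_k=\left\{w\in W_i \;\middle|\; \phi_l(u,w)=\phi_l(u',w)\mbox{ for all } u,u'\in X_i \mbox{ and all } l\neq k\right\}.$$
As $W_i$ is irreducible, it is equal to one of them, say $Z_{\sigma(i)}$. Thus $\phi_l$ does not depend on $x_i$ unless $l=\sigma(i)$.

No component of $\phi$ is constant, so $\sigma$ is surjective and therefore a permutation. It follows that $\phi_{\sigma(i)}(x)=g_i(x_i)$ for a morphism $g_i$, which is surjective because $\phi$ is. Then $\phi$ restricts to an isomorphism from an $i$-slice onto a $\sigma(i)$-slice, and this restriction is $g_i$.
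\end{proof}

\noindent It only remains to list the factors of a product of two surfaces.

\begin{thm}\label{THM:Main}
For smooth rational surfaces $S_1$ and $S_2$, and in particular for del Pezzo surfaces, the group $\Aut(S_1\times S_2)$ is
\begin{itemize}
\item $\Aut(S_1)\times\Aut(S_2)$, when $S_1$ and $S_2$ are not isomorphic;
\item $\Aut(S)^{2}\rtimes\Z_2$, when $S_1=S_2=S$ is not isomorphic to $Q$;
\item $\Aut(\P^1)^{4}\rtimes\mathfrak{S}_4$, when $S_1=S_2=Q$.
\end{itemize}
\end{thm}

\begin{proof}
Write each copy of $Q$ as $\P^1\times\P^1$. By Lemma \ref{LEM:Quadric} all the factors $X_i$ are now indecomposable. By Lemma \ref{LEM:Perm} every automorphism is an element of $\prod\Aut(X_i)$ followed by a permutation of isomorphic factors. Up to exchanging $S_1$ and $S_2$, the possibilities are the following.
\begin{center}
\begin{tabular}{l|l|l}
Surfaces & Factors $X_i$ & Permutations\\ \hline\hline
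$S_1\not\simeq S_2$, neither isomorphic to $Q$ & $S_1,\ S_2$ & the identity\\
$S_1=Q$, $S_2\not\simeq Q$ & $\P^1,\ \P^1,\ S_2$ & $\Z_2\subset\Aut(S_1)$\\
$S_1=S_2=S\not\simeq Q$ & $S,\ S$ & $\Z_2$\\
$S_1=S_2=Q$ & $\P^1,\ \P^1,\ \P^1,\ \P^1$ & $\mathfrak{S}_4$
\end{tabular}
\end{center}
In the first two rows every automorphism lies in $\Aut(S_1)\times\Aut(S_2)$. In the last two, the group of permutations normalizes $\prod\Aut(X_i)$ and meets it only in the identity, which gives the stated semidirect products.
\end{proof}

\section{Other Examples}\label{other}

The proofs above hold without change over any algebraically closed field. Moreover, Lemmas \ref{LEM:Diag}--\ref{LEM:Perm} use rationality only to join a dense set of pairs of points by rational curves. Hence they also hold for rationally connected factors of any dimension, smooth or not.
\vspace{4mm}

\noindent Some hypothesis on the factors is needed. If $E$ is an elliptic curve, the map $(x,y)\mapsto x-y$ is constant on the diagonal of $E\times E$, so Lemma \ref{LEM:Diag} fails for $E$. Accordingly, the automorphism $(x,y)\mapsto(x,x+y)$ sends the slice $E\times\{0\}$ to the diagonal, which is not the product of its projections.

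\end{document}
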